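# The transition density of obliquely reflected Brownian motion in a wedge

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the transition density of Brownian motion with drift in a planar wedge with constant oblique reflection on each edge. The opening angle, the reflection angles and the drift are arbitrary. The result covers every nondegenerate semimartingale reflected Brownian motion in a quadrant, the non-semimartingale processes of Varadhan and Williams, and the absorbed process studied by Ernst, Franceschi and Huang. The density is a contour integral of an explicit combination of exponentials and double sine functions. Reflecting at the vertex, rather than absorbing, adds a term of rank one to the resolvent. For the process started at the vertex, the normalizing constant is obtained in closed form. We end by determining when the formula collapses to a finite reflection principle.

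*Keywords.* Obliquely reflected Brownian motion; transition density; Green's function; functional equation; Sommerfeld integral; double sine function.

## 1. Introduction

### 1.1. Model and goal

Let $Z$ be a Brownian motion with drift $\mu\in\mathbb R^2$, reflected in the wedge
$$\mathcal W=\{r\,e(\theta): r\ge0,\ 0\le\theta\le\beta\},\qquad e(w):=(\cos w,\sin w),\qquad 0<\beta<2\pi .$$
The reflection vectors on the edges $F_1=\{\theta=0\}$ and $F_2=\{\theta=\beta\}$ are $v_1=e(\delta)$ and $v_2=e(\beta-\varepsilon)$, where $\delta,\varepsilon\in(0,\pi)$. Before the hitting time $T$ of the vertex,
$$Z(t)=x+B(t)+\mu t+v_1L_1(t)+v_2L_2(t). \tag{1}$$
Here $B$ is a standard planar Brownian motion, and $L_i$ is continuous, nondecreasing and grows only on $F_i$. We set
$$\alpha:=\frac{\delta+\varepsilon-\pi}{\beta},\qquad \nu:=\frac\pi\beta .$$

Our goal is the law of $Z(t)$ for every time and every starting point. We show that its density is
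$$p_t(x,y)=\frac{e^{\mu\cdot(y-x)-|\mu|^2t/2}}{2\pi i}\int_{\kappa-i\infty}^{\kappa+i\infty}e^{tk^2/2}\,g(x,y;k)\,k\,dk,$$
where $g$ is given by explicit integrals of dimension at most two.

Harrison and Reiman [13] wrote down the backward and forward equations for this density in 1981. Exact results for general reflection have since dealt mainly with quantities from which time has been removed, using the kernel method [6, 9]. Franceschi and Raschel [11] found the Laplace transform of the stationary distribution; see also [2, 4]. Ernst, Franceschi and Huang [5] found the Laplace transform of the escape probability $\mathbb P_x[T=\infty]$ for $\alpha\ge1$, and Flin and Franceschi [7] obtained the probability itself for integer $\alpha$.

The closest earlier result is due to Franceschi [8]. For a transient semimartingale in the quadrant, he gave the spatial Laplace transform of $\int_0^\infty p_t\,dt$. Asymptotics of that Green's function are derived in [10]. To our knowledge, no formula for $p_t$ was available for general reflection angles, even with $\mu=0$.

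### 1.2. Definition of the processes

We use the following facts, due to Varadhan and Williams [20] for $\mu=0$ and to Lakner, Liu and Reed [15] with drift.

The *absorbed process*, which solves (1) and stays at the vertex after $T$, exists and is unique in law for all parameters. If $\alpha\le0$ and $x\ne0$, then $T=\infty$ almost surely. If $\alpha<2$, there is also a *reflected process*. It is a continuous strong Markov process that agrees with the absorbed one up to $T$ and spends zero Lebesgue time at the vertex. In both cases the drift is added by Girsanov's transformation, so the laws at finite times depend continuously on $\mu$.

At a fixed time $t>0$, neither process charges an edge or a point, apart from the mass absorbed at the vertex. This follows by local comparison with a half-plane and, at the vertex, by scaling. It therefore suffices to compute $p_t(x,y)$ for interior points $y\neq x$. Throughout, $x=re(\theta)$ and $y=r'e(\theta')$, with $r'>0$ and $0<\theta'<\beta$.

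### 1.3. From the quadrant to the wedge

A linear map turns reflected Brownian motion in the quadrant with correlation $\varrho$ into (1), with $\beta=\arccos(-\varrho)$; see [11, Appendix]. The semimartingales of Taylor and Williams [19] are the reflected processes with $\alpha<1$. The process of [5] is the absorbed process with $\alpha\ge1$ and drift pointing into the wedge.

### 1.4. The case of normal reflection

For normal reflection without drift, $p_t$ is the classical Neumann heat kernel (see [3]). Some special oblique configurations have determinantal kernels [21].

Normal reflection with drift leads to a Robin problem, whose plane wave solutions were found by Malyuzhinets [16] by means of Sommerfeld's integral. See [1] for that theory and [14] for general boundary conditions in a wedge. Our function $U$ in (11) follows Malyuzhinets' construction, and superposing plane wave solutions to produce a point source is also a classical idea. What has to be found here is the behavior at the vertex that belongs to each process, the position of the contours, and a proof that the outcome is the law of $Z$.

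### 1.5. Plan

Section 2 contains moment bounds and a representation formula. In Section 3 a functional equation expresses the resolvent through one unknown meromorphic function, which Section 4 identifies. Section 5 gives the resolvent (Theorem 10) and our main result, the transition density (Theorem 12). Section 6 characterizes the parameters for which there is a finite reflection principle (Theorem 14).

## 2. General properties of the process $Z$

Let $c_0\in(0,\frac12)$ be a constant depending only on $\beta,\delta,\varepsilon$, which we shall decrease finitely many times. Fix $k>0$ with $|\mu|<c_0k$, and put
$$\lambda=\tfrac12(k^2-|\mu|^2),\qquad m_i=\mu\cdot v_i,\qquad \mathcal G=\tfrac12\Delta+\mu\cdot\nabla,\qquad D_i=v_i\cdot\nabla-m_i .$$
This places no restriction on $\mu$, since large values of $\lambda$ determine a Laplace transform. Let $\tau_\rho$ be the first time at which $|Z|=\rho$. In Sections 2–4 the starting point is $x\ne0$.

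**Lemma 1 (Moments).** *If $c_0$ is small enough, then:*

1. *$\mathbb E_x[e^{-\lambda\tau/2+4c_0k|Z(\tau)|}]$ is bounded over bounded stopping times $\tau\le T$;*
2. *$\mathbb E_x\int_0^Te^{-\lambda t+2c_0k|Z|}\,d(L_1+L_2)<\infty$;*
3. *if $\alpha<q<0$, then $\mathbb E_xe^{-\lambda\tau_\rho}=O(\rho^{-q})$ as $\rho\to0$.*

*Proof.* By scaling, take $k=1$. The angle $\delta-\alpha\theta$ runs from $\delta$ to $\pi-\varepsilon$, so
$$N:=r\exp\Big(-\int_0^\theta\cot(\delta-\alpha s)\,ds\Big)$$
is comparable to $r$. Differentiation gives
$$v_i\cdot\nabla N=0\ \text{ on }F_i,\qquad \Delta N^q=\frac{q(q-\alpha)N^q}{r^2\sin^2(\delta-\alpha\theta)} .$$
In particular, Itô's formula for a function of $N$ has no local time term.

Let $\chi\ge0$ be smooth, with $\chi=0$ on $[0,1]$ and $\chi(s)=s$ for $s\ge2$. Then $\mathcal Ge^{c\chi(N)}\le Cc\,e^{c\chi(N)}$ for $0<c\le1$. For small $c$, the process $e^{-\lambda t/2+c\chi(N(Z))}$ is therefore a supermartingale. This proves (1) of the lemma.

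For $q\notin\{0,\alpha\}$, let $N_q$ be a smooth positive function of $N$, equal to $N^q$ near the vertex and constant near infinity. Near the vertex, $\mathcal GN_q$ has the sign of $q(q-\alpha)$ and exact order $r^{q-2}$. Elsewhere it is bounded. If $\alpha<q<0$, then $\mathcal GN_q$ is bounded above, and Itô's formula gives part 3. If $0<q<2$, then $N_q$ is bounded, and Itô's formula gives
$$\mathbb E_x\int_0^Te^{-\lambda t}|Z|^{q-2}dt<\infty. \tag{2}$$

Finally, choose $p\in(0,1)$ with $p+1\ne\alpha$ and $\sin\gamma\ne0$, where $\gamma=(\alpha-p)\beta/2$. The function
$$\psi=r^p\sin(\delta-\gamma-p\theta)\,e^{c\chi(N)/4}$$
satisfies $v_i\cdot\nabla\psi=-p\sin\gamma\;r^{p-1}e^{c\chi(N)/4}$ on both edges. It is harmonic near the vertex, so $|\mathcal G\psi|\le C(r^{p-1}+e^{c\chi(N)})$. Also $|\psi|\le Ce^{c\chi(N)}$. Itô's formula, the supermartingale above and (2) with $q=p+1$ show that
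$$\mathbb E_x\int_0^Te^{-\lambda t}|Z|^{p-1}e^{c\chi(N(Z))/4}\,d(L_1+L_2)<\infty.$$
This implies part 2. ∎

Define
$$f(x)=e^{\mu\cdot x}\,\mathbb E_xe^{-\lambda T},\qquad M_i[u](x)=e^{\mu\cdot x}\,\mathbb E_x\int_0^Te^{-\lambda t-\mu\cdot Z}u(Z)\,dL_i .$$
Note that $f=0$ when $\alpha\le0$.

**Proposition 2 (Representation).** *Let $u$ be smooth on $\mathcal W\setminus\{0\}$ and bounded on $\{r\ge1\}$, with $\Delta u=k^2u$ and with $D_iu$ bounded on $F_i$. At the vertex, assume that $u$ is continuous if $\alpha>0$, bounded if $\alpha=0$, and $O(r^{\alpha+\eta})$ for some $\eta>0$ if $\alpha<0$. Then*
$$u=u(0)f-M_1[D_1u]-M_2[D_2u],$$
*the first term being absent when $\alpha\le0$.*

*Proof.* The function $\tilde u(z)=e^{-\mu\cdot z}u(z)$ satisfies $\mathcal G\tilde u=\lambda\tilde u$ and $v_i\cdot\nabla\tilde u=e^{-\mu\cdot z}D_iu$. Apply Itô's formula to $e^{-\lambda t}\tilde u(Z)$ up to $t\wedge\tau_\rho\wedge\tau_R$. By Lemma 1, parts 1 and 2, we may let $R\to\infty$ and then $t\to\infty$.

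It remains to let $\rho\to0$ in $\mathbb E_x[e^{-\lambda\tau_\rho}\tilde u(Z(\tau_\rho))]$. For $\alpha>0$ the limit is $u(0)\mathbb E_xe^{-\lambda T}$. For $\alpha=0$ it is $0$ because $T=\infty$. For $\alpha<0$ it is $0$ by part 3, with $q<\alpha+\eta$. ∎

## 3. Functional equation and meromorphic continuation

This section adapts the kernel method to the resolvent. Its key result is Proposition 5.

### 3.1. Notation

For $w\in\mathbb C$, let $E_w(x)=e^{kx\cdot e(w)}=e^{kr\cos(w-\theta)}$. Then $\Delta E_w=k^2E_w$ and $D_iE_w=b_i(w)E_w$, where
$$b_1(w)=k\big(\cos(w-\delta)-\cos a_1\big),\qquad b_2(w)=k\big(\cos(w-\beta+\varepsilon)-\cos a_2\big),\qquad a_i:=\arccos\frac{m_i}k .$$
Fix a small $\eta\in(0,\frac12)$, depending only on the angles, with $\delta,\varepsilon\in(2\eta,\pi-2\eta)$. Take $c_0$ so small that $|a_i-\pi/2|<\eta$.

Let $\Omega=\{2\pi j+2\beta l: j,l\in\mathbb Z_{\ge0}\}$. Counting multiplicities and using both signs, define
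$$\Lambda_-=(-\delta\pm a_1-\Omega)\cup(-\varepsilon\pm a_2-\beta-\Omega),\qquad 
\Lambda_+=(\delta\pm a_1+2\beta+\Omega)\cup(\varepsilon\pm a_2+\beta+\Omega).$$
Then
$$\Lambda_-\subset\{\Re w<\tfrac\pi2-\eta\},\qquad \Lambda_+\subset\{\Re w>\beta-\tfrac\pi2+\eta\}, \tag{3}$$
and
$$\begin{aligned}\Lambda_-&=(-\Lambda_+)\cup\{\text{zeros of }b_1(-w)\text{ in }\Re w\le\tfrac\pi2\},\\ \Lambda_+&=(2\beta-\Lambda_-)\cup\{\text{zeros of }b_2(2\beta-w)\text{ in }\Re w\ge\beta-\tfrac\pi2\}.\end{aligned} \tag{4}$$

A star indicates that $(\delta,\varepsilon)$ is replaced by the dual angles $(\pi-\delta,\pi-\varepsilon)$, while $k,m_1,m_2$ are kept. Thus $\alpha^*=-\alpha$.

We call the parameters *nonresonant* if $\Lambda_-\cap\Lambda_+=\emptyset$ and, in the case $\alpha<2$, $\alpha\ne1$, also $\Lambda^*_-\cap\Lambda^*_+=\emptyset$. We assume this for now. Lemma 11 removes the assumption.

For real $\varphi$, let $\mathcal C(\varphi)$ be an upward contour that follows $\Re w=\varphi$ for $|\Im w|\ge1$ and leaves $\Lambda_-$ on its left and $\Lambda_+$ on its right. Its part in the strip $|\Im w|\le1$ is denoted $\mathcal C_0(\varphi)$.

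### 3.2. The functional equation

Put $\Phi_i(w)=b_i(w)M_i[E_w]$. By Lemma 1, $\Phi_1$ is holomorphic near $\Pi_1=\{\frac\pi2\le\Re w\le\frac{3\pi}2\}$, and $\Phi_2$ is holomorphic near $\Pi_2=\beta-\Pi_1$. Moreover, $M_i[E_w]$ is bounded on $\Pi_i$.

**Proposition 3 (Functional equation).** *Let $\beta<\pi$. Then*
$$\Phi_1(w)=-\frac{b_1(w)}{b_1(-w)}\big(E_{-w}-f+\Phi_2(-w)\big),\qquad
\Phi_2(w)=-\frac{b_2(w)}{b_2(2\beta-w)}\big(E_{2\beta-w}-f+\Phi_1(2\beta-w)\big). \tag{5}$$
*The first identity holds when $\Re w\in[\frac\pi2,\frac{3\pi}2-\beta]$, and the second when $\Re(\beta-w)$ lies in that interval.*

*Proof.* In the first case $E_{-w}$ is bounded on $\mathcal W$ and equals $E_w$ on $F_1$. Apply Proposition 2 to $E_{-w}$. The second case is symmetric. ∎

**Lemma 4 (Meromorphic continuation).** *Let $\beta<\pi$. Then $\Phi_1$ continues meromorphically to $\Re w\le\frac{3\pi}2$ with poles only in $\Lambda_-$, and $\Phi_2$ continues to $\Re w\ge\beta-\frac{3\pi}2$ with poles only in $\Lambda_+$. The identities (5) persist. On vertical strips, for $|\Im w|\ge1$, both functions are $O(e^{|\Im w|+kr\cosh\Im w})$.*

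*Proof.* Each use of (5) widens the domain of $\Phi_1$ to the left, and that of $\Phi_2$ to the right, by $\beta$. The location of the poles follows by induction from (4). The fractions in (5) are bounded for $|\Im w|\ge1$, which gives the estimate. ∎

The unknown of our problem is
$$\Xi(w):=E_w-f+\Phi_1(w)+\Phi_2(w).$$
For $\beta<\pi$ we take $\mathcal C(\beta/2)$ inside the strip $\beta-\frac\pi2\le\Re w\le\frac\pi2$, as (3) allows. For $\beta\ge\pi$ we take it to be the line $\Re w=\beta/2$, which lies in $\Pi_1\cap\Pi_2$.

Let $g_{\rm free}(x,y)=\pi^{-1}K_0(k|x-y|)$, where $K_0$ is Macdonald's function. Free Brownian motion with drift $\mu$ has resolvent density $e^{\mu\cdot(y-x)}g_{\rm free}$. Moreover,
$$g_{\rm free}(z,y)=\frac1{2\pi i}\int_{\Re w=\varphi}E_w(z-y)\,dw\qquad\text{if }(y-z)\cdot e(\varphi)>0. \tag{6}$$

**Proposition 5.** *The process killed at $T$ has a $\lambda$-resolvent density $e^{\mu\cdot(y-x)}g_T(x,y)$, and $g_T-g_{\rm free}$ is real analytic in $y$. For $\theta'$ near $\beta/2$ and $r'$ large,*
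$$g_T(x,y)=\frac1{2\pi i}\int_{\mathcal C(\beta/2)}\Xi(w)E_w(-y)\,dw .$$

*Proof.* Apply Itô's formula to the free resolvent of a smooth function with compact support in the interior of $\mathcal W$. This gives
$$g_T(x,y)=g_{\rm free}(x,y)-f(x)g_{\rm free}(0,y)+\sum_{i=1}^2M_i[D_ig_{\rm free}(\cdot,y)](x).$$
All terms after the first solve $\Delta_yu=k^2u$ in the interior, so they are analytic there.

Insert (6) in each term. Use $\varphi=\beta/2$ in the first two terms, $\varphi=\max(\pi,\beta)/2$ for $i=1$, and $\varphi=\beta-\max(\pi,\beta)/2$ for $i=2$. Since $|E_w|\le1$ on $F_i$ for $w\in\Pi_i$, Fubini's theorem turns the last two terms into integrals of $\Phi_i(w)E_w(-y)$.

If $\beta\ge\pi$, we are done. Otherwise, move these two contours to $\mathcal C(\beta/2)$. By Lemma 4 no pole is crossed, and for large $r'$ the integrands decay throughout the strip that is swept. ∎

## 4. Solution of the boundary value problem

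We now construct explicit solutions of $\Delta u=k^2u$ with $D_iu=0$ on $F_i$, and then identify $\Xi$.

### 4.1. The double sine function

Let $S$ be the double sine function with periods $2\pi$ and $2\beta$. For $0<\Re z<2\pi+2\beta$,
$$\log S(z)=\int_0^\infty\Big(\frac{\sinh((z-\pi-\beta)s)}{\sinh(\pi s)\sinh(\beta s)}-\frac{z-\pi-\beta}{\pi\beta s}\Big)\frac{ds}{2s}.$$
We recall its properties from [17]. It is meromorphic, with zeros $-\Omega$ and poles $2\pi+2\beta+\Omega$, and
$$\frac{S(z)}{S(z+2\beta)}=2\sin\frac z2,\qquad \frac{S(z)}{S(z+2\pi)}=2\sin\frac{\nu z}2,\qquad S(z)S(2\pi+2\beta-z)=1. \tag{7}$$
For a real constant $c_\beta$ and small $\eta$, uniformly on vertical strips,
$$S(z)=e^{\pm i[(z-\pi-\beta)^2/(8\beta)-c_\beta]}\big(1+O(e^{-\eta|\Im z|})\big),\qquad\Im z\to\pm\infty .$$
We also need the hyperbolic Askey–Wilson integral of Ruijsenaars and Stokman (see [18]). If $u_1,\dots,u_4>0$ and $\sum u_j<2\pi+2\beta$, then
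$$\frac1{2\pi i}\int_{i\mathbb R}\frac{-4\sin w\,\sin\nu w}{\prod_jS(u_j+w)S(u_j-w)}\,dw=\frac2{\sqrt\nu}\,\frac{S(u_1+u_2+u_3+u_4)}{\prod_{j<l}S(u_j+u_l)}. \tag{8}$$

Define
$$\Psi(w)=\prod_\pm S(\delta\pm a_1+w)\,S(\delta\pm a_1+2\beta-w)\,S(\varepsilon\pm a_2+\beta+w)\,S(\varepsilon\pm a_2+\beta-w), \tag{9}$$
$$A(w)=\frac{\nu\sin\nu w}{\Psi(w)}. \tag{10}$$

**Lemma 6.** *The function $b_1\Psi$ is invariant under $w\mapsto-w$, and $b_2\Psi$ is invariant under $w\mapsto2\beta-w$. The zeros of $\Psi$, with multiplicity, lie in $\Lambda_-\cup\Lambda_+$. Its poles are real and lie outside $[-\frac\pi2-\eta,\beta+\frac\pi2+\eta]$. As $\Im w\to\pm\infty$ in a vertical strip,*
$$\Psi(w)=e^{\pm i[(\alpha-\nu)w+\pi-\delta]}\big(1+O(e^{-\eta|\Im w|})\big).$$

*Proof.* The factors containing $\varepsilon$ are even. By (7),
$$\frac{\Psi(-w)}{\Psi(w)}=\prod_\pm\frac{\sin\frac12(\delta\pm a_1-w)}{\sin\frac12(\delta\pm a_1+w)}=\frac{b_1(w)}{b_1(-w)}.$$
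The second invariance is symmetric. The zeros and poles are read off from those of $S$. The factors containing $\delta$ behave like $e^{\pm i(\delta-\pi)(w-\beta)/\beta}$, and the others like $e^{\pm i(\varepsilon-\pi)w/\beta}$. ∎

### 4.2. Plane wave solutions

For $\ell>0$, let $\mathcal S_\ell$ consist of the polygonal path
$$\theta+\pi+i\infty\ \to\ \theta+\pi+i\ell\ \to\ \theta-\pi+i\ell\ \to\ \theta-\pi+i\infty$$
and its image under $u\mapsto2\theta-u$. With any $\ell>\max(|\Im w|,\frac12)$, put
$$J(x;w)=\frac1{2\pi i}\int_{\mathcal S_\ell}\frac{\Psi(u)\,E_u(x)}{\cos\nu w-\cos\nu u}\,du,\qquad U(x;w)=A(w)J(x;w). \tag{11}$$
The function $J$ is entire in $w$. The denominator vanishes at the *images*
$$w_n=w+n\beta\quad(n\text{ even}),\qquad w_n=(n+1)\beta-w\quad(n\text{ odd}).$$
The corresponding residue in the integral for $U$ is $R_nE_{w_n}$, where
$$R_n(w)=(-1)^n\,\Psi(w_n)/\Psi(w).$$
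By Lemma 6, $R_n$ is a rational function of $e^{iw}$, bounded for $|\Im w|\ge1$.

Let $n_0$ be the least integer $n\ge0$ with $(n+\frac12)\beta\ge\frac\pi2$. Then $(n_0+\frac12)\beta\le\frac{3\pi}2$. Finally, put
$$H(x)=\frac{4\,(kr/2)^\alpha}{\Gamma(1+\alpha)}\,\sin(\delta-\alpha\theta).$$

**Lemma 7.**

1. *$\Delta J=k^2J$, and $D_iJ=0$ on $F_i\setminus\{0\}$.*
2. *If $\Re w=\beta/2$ and $|\Im w|\ge1$, then $U-\sum_{|n|\le n_0}R_nE_{w_n}$ is bounded on $\{r\ge1\}$.*
3. *For fixed $w$, $J=H+O(r^{\alpha+\eta})$ as $r\to0$.*
4. *For fixed $x$ and $\varsigma>0$, $|J|\le Ce^{C|\Im w|+kr\cosh(|\Im w|+\varsigma)}$. For $r\le1$, with constants independent of $x$ and $w$,*
$$|J(x;w)-J(x;0)|\le Cr^{\alpha+\nu}e^{\nu|\Im w|+3kr\cosh\Im w},$$
*and, if $\alpha>0$, $|J(x;w)|\le Cr^\alpha e^{3kr\cosh\Im w}$.*

*Proof.* The contour can be kept fixed under small changes of $\theta$, so we may differentiate under the integral. The operator $D_i$ multiplies the integrand by $b_i(u)$. On $F_i$ the resulting integrand is invariant under $u\mapsto2\theta-u$, so the two halves of $\mathcal S_\ell$ cancel. This proves part 1.

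For part 2, let $\theta$ be near a given $\theta_0$. Deform $\mathcal S_\ell$ into two pole-free lines $\Re u=\theta_0\pm\varpi$, with $\frac\pi2<\varpi<\pi$. The line integrals are bounded for $r\ge1$. A wave $E_u$ is bounded along the ray of angle $\theta$ when $\frac\pi2\le|\Re u-\theta|\le\frac{3\pi}2$. This applies to the enclosed images with $|n|>n_0$, and to the images with $|n|\le n_0$ that are not enclosed. At the enclosed poles of $\Psi$ the inequalities are strict, by Lemma 6, so those residues decay exponentially.

For part 3, Lemma 6 gives
$$\frac{\Psi(u)}{\cos\nu w-\cos\nu u}=2e^{\pm i(\alpha u-\delta)}\big(1+O(e^{-\eta|\Im u|})\big).$$
By Schläfli's integral for the Bessel function $I_\alpha$, the main term contributes exactly $4I_\alpha(kr)\sin(\delta-\alpha\theta)$. With $\ell=\log(1/r)$, the error contributes $O(r^{\alpha+\eta})$.

For the first bound in part 4, take $\ell=|\Im w|+\varsigma$ when $|\Im w|\ge1$. For the other two, take $\ell=\max(\log(1/r),|\Im w|+1)$. On this contour $|\cos\nu w-\cos\nu u|\ge ce^{\nu|\Im u|}$ and $|E_u|\le Ce^{3kr\cosh\Im w}$. The bounds follow, since $\alpha+\nu>0$. ∎

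### 4.3. The decaying solution

Define
$$V(y)=\frac1{2\pi i}\int_{\mathcal C(\theta')}A(w)E_w(-y)\,dw,\qquad V^*(x)=\frac1{2\pi i}\int_{\mathcal C^*(\theta)}A^*(w)E_w(-x)\,dw. \tag{12}$$
The next lemma applies to $V$ as well, after passing to the dual angles.

**Lemma 8.** *Assume that $\Lambda^*_-\cap\Lambda^*_+=\emptyset$.*

1. *$\Delta V^*=k^2V^*$, and $D_iV^*=0$ on $F_i\setminus\{0\}$. At infinity, $V^*$ and $\nabla V^*$ are $O(e^{-2c_0kr})$.*
2. *If $\alpha<2$ and $\alpha\ne0,1$, there is a polynomial $P$ of degree less than $\alpha$, zero if $\alpha<0$, such that*
$$V^*=P+\frac{\nu}{2\pi}\Gamma(-\alpha)(kr/2)^\alpha\sin(\delta-\alpha\theta)+O(r^{\alpha+\eta}),\qquad r\to0 .$$
3. *If $\alpha>0$, then $V^*$ is continuous at the vertex, $r\nabla V^*\to0$ there, and*
$$V^*(0)=\frac{\sqrt\nu}2\,\frac{S(2\delta)S(2\varepsilon)}{S(2\alpha\beta)}\prod_{\pm,\pm}S(\beta+\delta+\varepsilon\pm a_1\pm a_2).$$

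*Proof.* The operator $D_1$ multiplies the integrand by $b_1^*(-w)$. On $F_1$ the resulting integrand is odd, by Lemma 6. By (4), its poles lie in $(-\Lambda_+^*)\cup\Lambda_+^*$. The contour $\mathcal C^*(0)$ and its reflection in the origin separate these two sets in the same way. Hence the integral equals its own negative, and vanishes. The edge $F_2$ is symmetric.

For the decay, move the contour to a pole-free vertical line near $\Re w=\theta$. By (3), every pole that is crossed satisfies $|w-\theta|<\frac\pi2-\eta$. This proves part 1 for small $c_0$.

For part 2, subtract from the exponential its Taylor polynomial $\mathcal T$ of degree less than $\alpha$. The integral of the subtracted part converges and does not depend on the position of the vertical half-lines, so it is a polynomial in $x$. The compact part of the contour then contributes $O(r^{\alpha+\eta})$. On the half-lines,
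$$A^*(\theta+is)+A^*(\theta-is)=\nu\sin(\delta-\alpha\theta)e^{-\alpha s}+O(e^{-(\alpha+\eta)s}).$$
Substitute $\sigma=kr\cosh s$ and use $\int_0^\infty(e^{-\sigma}-\mathcal T(\sigma))\sigma^{-\alpha-1}d\sigma=\Gamma(-\alpha)$.

In part 3, $A^*$ is integrable on the contour, and dominated convergence gives the first two claims. The integral $V^*(0)$ is holomorphic in $(a_1,a_2)$ near $\mathbb R^2$, off the complex lines on which $\Lambda_-^*$ meets $\Lambda_+^*$. It therefore suffices to evaluate it for small real $a_i$, and the contour may then be $i\mathbb R$. Put $u_{1,2}=\pi-\delta\pm a_1$ and $u_{3,4}=\pi+\beta-\varepsilon\pm a_2$. By (7),
$$A^*(w)=\frac{2\nu\sin\nu w\,\big(\cos a_1+\cos(w+\delta)\big)}{\prod_jS(u_j+w)S(u_j-w)} .$$
The even part of this function is $\frac12\nu\sin\delta$ times the integrand of (8). The condition on $\sum u_j$ is exactly $\alpha>0$. The formula now follows from (7) and (8). ∎

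For $\alpha<2$, define
$$Q(x)=\begin{cases}\dfrac{8\sin\pi\alpha}{\nu}\,V^*(x),&\alpha\ne1,\\[2mm] \dfrac{2k}{\omega}\,e^{(\mu-\omega\xi)\cdot x},&\alpha=1,\end{cases}\qquad \xi=e(\delta-\tfrac\pi2),\quad \omega=\mu\cdot\xi+k\sin a_1. \tag{13}$$
The normalization is chosen so that
$$Q=-H+O(r^{\alpha+\eta})\quad(\alpha<0),\qquad e^{-\mu\cdot x}Q=Q(0)-H+o(r^\alpha)\quad(0<\alpha<2). \tag{14}$$
For $\alpha=1$ this is immediate. Otherwise it follows from Lemma 8 and the reflection formula for $\Gamma$. When $1<\alpha<2$, one must also check that there is no linear term. In that case $e^{-\mu\cdot x}Q$ is $C^1$ at the vertex, and its gradient there is orthogonal to the independent vectors $v_1$ and $v_2$.

### 4.4. Identification of $\Xi$

**Proposition 9.** *We have $\Xi=U$ if $\alpha>0$, and $\Xi=U+AQ$ if $\alpha\le0$.*

*Proof.* Write $\widetilde U$ for the claimed expression. By analytic continuation, it suffices to treat $\Re w=\beta/2$ with $|\Im w|\ge1$. Let
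$$u=\widetilde U-\sum_{|n|\le n_0}R_nE_{w_n}.$$
We have $-w_n=w_{-n-1}$ and $2\beta-w_n=w_{1-n}$. Lemma 6 therefore gives
$$R_nb_1(w_n)=-R_{-n-1}b_1(w_{-n-1}),\qquad R_nb_2(w_n)=-R_{1-n}b_2(w_{1-n}). \tag{15}$$
On each edge the boundary terms cancel in pairs, except for one:
$$D_1u=-R_{n_0}b_1(w_{n_0})E_{w_{n_0}}\ \text{ on }F_1,\qquad D_2u=-R_{-n_0}b_2(w_{-n_0})E_{w_{-n_0}}\ \text{ on }F_2 .$$
These functions are bounded, since $w_{n_0}\in\Pi_1$ and $w_{-n_0}\in\Pi_2$. The other hypotheses of Proposition 2 follow from Lemmas 7 and 8 and from (14). If $\alpha>0$, then $u(0)=-\sum_{|n|\le n_0} R_n$. We obtain $\widetilde U=\Xi_{n_0}$, where
$$\Xi_j:=\sum_{|n|\le j}R_n(E_{w_n}-f)+R_j\Phi_1(w_j)+R_{-j}\Phi_2(w_{-j}).$$
Now $\Xi_0=\Xi$. If $n_0>0$, then $\beta<\pi$, and (5) and (15) give $\Xi_j=\Xi_{j+1}$ for $j<n_0$. ∎

## 5. Integral expression of the transition density

### 5.1. The resolvent

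For $0<r<r'$, set
$$g^0(x,y)=\frac1{2\pi i}\int_{\mathcal C(\theta')}U(x;w)\,e^{-ky\cdot e(w)}\,dw. \tag{16}$$
For $\alpha<2$ with $\alpha\neq1$, set
$$\Theta=\frac2{\sqrt\nu}\,\frac{S(2\delta)S(2\varepsilon)}{S(2\delta+2\varepsilon)}\prod_{\pm,\pm}S(\beta+\delta+\varepsilon\pm a_1\pm a_2). \tag{17}$$
For $\alpha=1$, set $\Theta=2k/\omega$.

**Theorem 10 (Resolvent).** *Assume that the parameters are nonresonant and that $r<r'$. The $\lambda$-resolvent density is $e^{\mu\cdot(y-x)}g(x,y)$, where*
$$g(x,y)=\begin{cases}g^0(x,y)&\text{for the absorbed process, }\alpha>0,\ x\ne0,\\ g^0(x,y)+Q(x)V(y)&\text{for the reflected process, }\alpha<2,\ x\ne0,\\ \Theta\,V(y)&\text{for the reflected process, }\alpha<2,\ x=0.\end{cases} \tag{18}$$

*Proof.* By part 4 of Lemma 7, the integral (16) converges and is analytic in $y$ on $\{r'>r\}$. The same bound allows small displacements of its vertical half-lines. Propositions 5 and 9 thus prove the first line of (18), and the second line when $\alpha\le0$.

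For the remaining cases, let $G$ and $G_T$ be the resolvents of the reflected and the killed process. Let $\phi$ be continuous with compact support in the interior, and put $\langle\phi\rangle=\int e^{\mu\cdot y}V(y)\phi(y)\,dy$.

*Case I: $0<\alpha<2$.* Write $f_0(x)=\mathbb E_xe^{-\lambda T}$. We claim that $Q=Q(0)f$. For $\alpha\ne1$ this is Proposition 2. For $\alpha=1$, the process $\xi\cdot Z$ is a Brownian motion with drift $\mu\cdot\xi$ that first vanishes at $T$, so $f_0=e^{-\omega\xi\cdot x}$.

By (14), $Q(0)\ne0$ and $1-f_0\sim H/Q(0)$ at the vertex. Lemma 7 and dominated convergence give $G_T\phi/H\to\langle\phi\rangle$. Hence
$$\lim_{x\to0}\frac{G_T\phi(x)}{1-f_0(x)}=Q(0)\langle\phi\rangle. \tag{19}$$

For any bounded $\psi$, the strong Markov property gives $G\psi=G_T\psi+f_0\,G\psi(0)$. Applying it also at $\tau=\tau_\rho$, we get
$$d_\rho\,G\psi(0)=\mathbb E_0\int_0^\tau e^{-\lambda t}\psi(Z)\,dt+\mathbb E_0\big[e^{-\lambda\tau}G_T\psi(Z(\tau))\big],$$
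where
$$d_\rho=\mathbb E_0[1-e^{-\lambda\tau}]+\mathbb E_0\big[e^{-\lambda\tau}(1-f_0(Z(\tau)))\big].$$
First take $\psi=\mathbf 1_{\{r\le\rho\}}$. No time is spent at the vertex, so $G\psi(0)\to0$ as $\rho\to0$. Therefore $\mathbb E_0[1-e^{-\lambda\tau}]=o(d_\rho)$. Now take $\psi=\phi$ and use (19). This gives $G\phi(0)=Q(0)\langle\phi\rangle$, and so
$$G\phi(x)=G_T\phi(x)+e^{-\mu\cdot x}Q(x)\langle\phi\rangle .$$
Finally, $Q(0)=\Theta$. For $\alpha\neq1$ this follows from Lemma 8 and the identity $S(2\alpha\beta)=2\sin(\pi\alpha)S(2\delta+2\varepsilon)$.

*Case II: $\alpha\le0$ and $x=0$.* By part 4 of Lemma 7, as $z\to0$,
$$e^{\mu\cdot z}G\phi(z)=\big(J(z;0)+Q(z)\big)\langle\phi\rangle+O(|z|^{\alpha+\nu}).$$
Apply the strong Markov property at $\tau_\rho$ and let $\rho\to0$. We find $G\phi(0)=c\langle\phi\rangle$, with $c$ independent of $\phi$.

If $\alpha=0$, then $c=4\sin\delta$ by part 3 of Lemma 7. This equals $\Theta$. Indeed, (7) gives $S(2\delta)S(2\pi-2\delta)=2\sin\delta$ and $S(2\pi)=\nu^{-1/2}$, and shows that the product in (17) is $1$.

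If $\alpha<0$, we determine $c$ from the total mass. The function $\pi_\lambda=e^{\mu\cdot y}V$ satisfies $\operatorname{div}(\frac12\nabla\pi_\lambda-\mu\pi_\lambda)=\lambda\pi_\lambda$. With $\mathbf n$ the inward normal, the dual boundary condition on $F_1$ reads
$$\partial_{\mathbf n}\pi_\lambda-2(\mu\cdot\mathbf n)\pi_\lambda=\cot\delta\;\partial_r\pi_\lambda,$$
and the same holds on $F_2$ with $\varepsilon$ in place of $\delta$. The divergence theorem, justified by the dual of Lemma 8, gives
$$\lambda\int_{\mathcal W}\pi_\lambda=\tfrac12(\cot\delta+\cot\varepsilon)V(0)=1/\Theta .$$
The last equality uses the value at the vertex from Lemma 8, together with (7) and its consequence $S(2\pi-2s)=2\sin s/S(2s)$. Since $\lambda G1=1$, we conclude that $c=\Theta$. ∎

### 5.2. Extension to all points and all parameters

The integral (16) may diverge when $r\ge r'$ or when $k$ is complex. The divergence comes from finitely many plane waves contained in $U$, and each of these must be integrated in its own direction.

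Put $\theta_n=\theta-n\beta$ for even $n$ and $\theta_n=(n+1)\beta-\theta$ for odd $n$. The points $x_n=re(\theta_n)$ are the mirror images of $x$, and $E_{w_n}(x)=E_w(x_n)$. The images *visible* from $y$ are indexed by
$$I=\{n:|\theta_n-\theta'|<\pi\}.$$
For $n\in I$, let $\varphi_n\in[\theta'-\pi,\theta'+\pi]$ be an argument of $y-x_n$. Set
$$U^{\rm d}(x;w)=U(x;w)-\sum_{n\in I}R_n(w)E_w(x_n).$$
Let $\mathcal L(\varphi)$ be the union of the polygonal paths
$$\varphi-i\infty\to\varphi-i\to\theta'-i\qquad\text{and}\qquad\theta'+i\to\varphi+i\to\varphi+i\infty .$$
For $x\ne0$ and $y\ne x$, we now define
$$\begin{aligned}g^0(x,y)=\frac1{2\pi i}\Big[&\int_{\mathcal C_0(\theta')}U(x;w)E_w(-y)\,dw+\int_{\mathcal L(\theta')}U^{\rm d}(x;w)E_w(-y)\,dw\\&+\sum_{n\in I}\int_{\mathcal L(\varphi_n)}R_n(w)E_w(x_n-y)\,dw\Big].\end{aligned} \tag{20}$$
Let $g$ be given by (18) and (20). We regard it as a function of $k$ and of $z=\mu/k$, so that $a_i=\arccos(z\cdot v_i)$.

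**Lemma 11.** *For small $c_0$, the function $g$ extends holomorphically to $\{\Re k>0\}\times\{z\in\mathbb C^2:|z|<c_0\}$, resonant values included. For $\Re k\ge\kappa>0$ it satisfies $|g|\le Ce^{C|k|}$, locally uniformly in $y\ne x$. For real $k$ and $z$, the resolvent density is $e^{\mu\cdot(y-x)}g(x,y)$ for all $y\ne x$.*

*Proof.* *Step 1: bounds.* Let $z$ range over a compact set of nonresonant values. All zeros and poles of $\Psi$ and $\Psi^*$ lie in $|\Im w|<\frac12$.

Let $w=\theta'+is$ with $|s|\ge1$, and lower the height $\ell$ in (11) to $\frac34$. The residues collected are exactly those of the visible images. Hence $U^{\rm d}$ is $A(w)$ times the integral in (11) taken over $\mathcal S_{3/4}$.

An image may lie on or very near a vertical side of this contour. In that case, indent the side by an arc of radius comparable to $e^{-|s|}$, keeping visible images inside and the others outside. The indentation changes $\cos(u-\theta)$ by $O(1)$ and keeps the denominator above $ce^{-2|s|}$. On the rest of the vertical sides, $|E_u(x)|=e^{-r\,\Re k\cosh\Im u}$. Therefore
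$$|U^{\rm d}(x;w)|\le Ce^{C|k|+C|s|}.$$

On each vertical half-line in (12) and (20), the exponential has modulus $e^{-\rho\,\Re k\cosh\Im w}$, where $\rho$ is $r$, $r'$ or $|y-x_n|$. The compact parts of the contours contribute $O(e^{C|k|})$. This proves holomorphy and the bound away from resonance.

The expression is also continuous in $y$. When an image leaves $I$, we have $\varphi_n\to\theta'$, and its term simply passes from the sum to $U^{\rm d}$.

*Step 2: all points.* Let $k$ and $z$ be real and nonresonant. If $r'>r$, then $(y-x_n)\cdot e(\varphi)>0$ for all $\varphi$ between $\theta'$ and $\varphi_n$. Thus (20) agrees with (16).

Now vary $r'$ with $\theta'$ fixed. The set $I$ does not change. Every term of (20) is analytic in $r'>0$, except possibly the term $n=0$, which differs from $g_{\rm free}$ by an entire function. If $0\notin I$, then $g_{\rm free}$ is itself analytic on the ray. Proposition 5 and the proof of Theorem 10 show that the true kernel also differs from $g_{\rm free}$ by an analytic function. The identity therefore extends to the whole ray.

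*Step 3: resonance.* By (3), the sets $\Lambda_-$ and $\Lambda_+$ can meet only if, for some integer $j\ge1$,
$$\delta-a_1=-j\beta,\qquad \varepsilon-a_2=-j\beta,\qquad\text{or}\qquad \delta+\varepsilon-a_1-a_2=-(2j-1)\beta .$$
For small $c_0$, such an equation can hold only if it holds at $z=0$. It is then equivalent to
$$z\cdot v_1=0,\qquad z\cdot v_2=0,\qquad\text{or}\qquad z\cdot(v_1+v_2)=0,$$
respectively. The third case requires $\alpha\in\{-1,-3,\dots\}$, and then $v_1+v_2\ne0$. For the starred sets it would require $\alpha\in\{1,3,\dots\}$, where those sets are not used. So the resonant set consists of at most three complexified real lines.

The contours can be chosen of bounded length, at a distance from the poles comparable to the distance of $z$ from these lines. Hence $g$ grows at most like a negative power of that distance, and is meromorphic in $z$.

For real $k$ and $z$, the integral of $g$ against a test function of $y$ is locally bounded in $z$, by Step 2. Along each line, the leading polar coefficient therefore vanishes for real values of the variables. Being holomorphic, it vanishes identically. Thus the singularities are removable. The extension is still the resolvent density, since the resolvent depends continuously on $\mu$.

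Finally, choose a real unit vector $z_1$ on none of the lines. For $z$ near $0$, the circle $\{z+\zeta z_1:|\zeta|=c_0/2\}$ stays away from them. The maximum principle extends the bound of Step 1 to such $z$, and we decrease $c_0$ accordingly. ∎

### 5.3. Inversion in time

**Theorem 12 (Transition density).** *Let $\beta\in(0,2\pi)$, $\delta,\varepsilon\in(0,\pi)$ and $\mu\in\mathbb R^2$. Consider either the absorbed process with $\alpha>0$ started from $x\ne0$, or the reflected process with $\alpha<2$ started from any $x\in\mathcal W$. For every $t>0$ and every $\kappa>|\mu|/c_0$, the density of $Z(t)$ in the interior of $\mathcal W$ is*
$$\boxed{\;p_t(x,y)=\frac{e^{\mu\cdot(y-x)-|\mu|^2t/2}}{2\pi i}\int_{\kappa-i\infty}^{\kappa+i\infty}e^{tk^2/2}\,g(x,y;k)\,k\,dk\;}\qquad(y\ne x). \tag{21}$$
*Here $g$ is given by (18) and (20), with $a_i=\arccos(\mu\cdot v_i/k)$. At resonant parameters it is defined by continuity in $\mu$. The integral converges absolutely, with Gaussian decay.*

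*Proof.* Let $\phi$ be continuous with compact support in the interior, away from $x$. The function $P(t)=\mathbb E_x\phi(Z(t))$ is bounded and continuous.

The map $k\mapsto\lambda=(k^2-|\mu|^2)/2$ sends the line $\Re k=\kappa$ to a parabola $\mathcal P$ that surrounds the negative axis and has apex $\lambda_0>0$. By Lemma 11, the Laplace transform of $P$ continues to the right of $\mathcal P$ as
$$\widehat P(\lambda)=\int e^{\mu\cdot(y-x)}g(x,y;k)\phi(y)\,dy=O\big(e^{C|\lambda|^{1/2}}\big).$$

For $s>0$, let $P_s$ be the convolution of $P$ with the positive stable law whose Laplace transform is $e^{-s\lambda^{3/4}}$. Then
$$P_s(t)=\frac1{2\pi i}\int_{\Re\lambda=\lambda_0}e^{\lambda t-s\lambda^{3/4}}\widehat P(\lambda)\,d\lambda .$$
We may move the contour to $\mathcal P$. Indeed, on large arcs between the two contours, $e^{-s\lambda^{3/4}}$ supplies the decay when $|\arg\lambda|\le3\pi/5$, and $e^{\lambda t}$ supplies it otherwise.

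Now let $s\to0$. The left side tends to $P(t)$, and dominated convergence applies on $\mathcal P$. Substituting $d\lambda=k\,dk$ and using Fubini's theorem gives (21). ∎

Without drift, the integral over $k$ can be carried out. Let
$$q_t(\rho)=\frac{\rho\,e^{-\rho^2/2t}}{\sqrt{2\pi t^3}},\qquad\rho\in\mathbb C .$$

**Corollary 13 (Zero drift).** *Let $\mu=0$, with nonresonant parameters. Write $g$ as a sum of single and double integrals, each with one exponential $e^{-k\rho}$. Then $p_t$ is obtained by replacing each $e^{-k\rho}$ by $q_t(\rho)$. In particular, the Varadhan–Williams process started at the vertex has density*
$$p_t(0,y)=\frac{\Theta}{2\pi i}\int_{\mathcal C(\theta')}\frac{\nu\sin\nu w}{\Psi(w)}\;q_t\big(r'\cos(w-\theta')\big)\,dw,\qquad a_1=a_2=\frac\pi2 .$$

*Proof.* Only the exponentials depend on $k$, and $\frac1{2\pi i}\int_{\Re k=\kappa}e^{tk^2/2-k\rho}k\,dk=q_t(\rho)$. The bounds in Step 1 of Lemma 11 justify the exchange of integrals. ∎

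For normal reflection we have $\Psi(w)=2\sin\nu w$ and $\Theta=4$. The last formula then returns the classical density $e^{-|y|^2/2t}/(\beta t)$.

## 6. Reflection principle and dual skew symmetry

In general, $U$ contains a wave diffracted by the vertex in addition to the mirror images. We say that the *reflection principle holds* if, for all large real $k$ and all nonreal $w$, the function $U(\cdot;w)$ is a finite sum of exponentials with polynomial coefficients.

**Theorem 14 (Reflection principle).** *The reflection principle holds if and only if $\beta=\pi/n$ for an integer $n\ge1$, $\alpha$ is an integer, and at least one of the following is true:*

1. *$\delta\in\beta\mathbb Z$;*
2. *$n$ is odd and $m_2=(-1)^\alpha m_1$;*
3. *$n$ is even, $\alpha$ is odd and $|m_1|=|m_2|$.*

*In that case $\Psi$ is a rational function of $e^{iw}$, and all the integrands in (20) are elementary.*

*Proof.* Let $\sigma(u)=\Psi(u)/(\cos\nu w-\cos\nu u)$ and $\zeta(u)=\sigma(u+\pi)-\sigma(u-\pi)$. For $\theta$ in a suitable interval, deform $\mathcal S_\ell$ into the lines $\Re u=\theta\pm\pi$. Then $J$ equals a finite sum of residues minus
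$$\frac1{2\pi}\int_0^\infty e^{-kr\cosh s}\big(\zeta(\theta+is)+\zeta(\theta-is)\big)\,ds .$$
The residues are exponentials with polynomial coefficients.

The integral can have that form only if its integrand vanishes. To see this, multiply by a high power of $r$ and take the Laplace transform in $r$. The result would be rational, and so would have no jump across a half-line. Letting $s\to0$, we find that $\zeta$ vanishes on an interval. Thus the reflection principle holds if and only if $\sigma$ is $2\pi$-periodic.

The nonreal poles of $\sigma$ are $\pm w+2\beta\mathbb Z$. Periodicity therefore means that $\nu=n$ is an integer and that $\Psi$ is $2\pi$-periodic. For $\nu=n$, (7) gives $\Psi(u-\pi)/\Psi(u+\pi)=Y(-u)/Y(u)$, where
$$Y(u)=\big(\cos n(u-\delta)-\gamma_1\big)\big(\cos n(u-\varepsilon)+\gamma_2\big),\qquad \gamma_i=(-1)^n\cos na_i .$$
The odd part of $Y$ is
$$\tfrac12\sin n(\delta+\varepsilon)\,\sin2nu+(\gamma_2\sin n\delta-\gamma_1\sin n\varepsilon)\sin nu .$$
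It vanishes if and only if $\alpha\in\mathbb Z$ and either $\sin n\delta=0$ or
$$T_n(m_2/k)=(-1)^{\alpha+n+1}\,T_n(m_1/k),$$
where $T_n$ is the Chebyshev polynomial. Expanding at $k=\infty$ gives condition 2 for odd $n$ and condition 3 for even $n$.

Finally, a $2\pi$-periodic meromorphic function with finitely many poles per period and exponential growth is rational in $e^{iw}$. ∎

**Remark 15 (Dual skew symmetry).** The dual skew symmetry condition of [5] is $\alpha=1$. It implies $v_2=-v_1$, and hence $m_2=-m_1$. Under this condition, the reflection principle holds for every drift exactly when $\beta=\pi/n$.

**Remark 16 (Meaning of $U$).** In the setting of [5], write $\mu=|\mu|e(\vartheta)$ with $0<\vartheta<\beta$. Take $\lambda=0$, so that $k=|\mu|$, $a_1=\delta-\vartheta$ and $a_2=\varepsilon-\beta+\vartheta$. Parts 1 and 3 of Lemma 7 do not use the smallness of $|\mu|/k$, and remain valid.

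Now $\Psi$ has no pole in $[-\vartheta,2\beta-\vartheta]$, and vanishes there exactly at the two endpoints. For $w=\vartheta$, the only pole of the integrand of (11) in this interval is thus $u=\vartheta$. Deform the contour as in Lemma 7, with $\max(\beta,\frac\pi2)<\varpi<\pi$. This shows that $e^{-\mu\cdot x}U(x;\vartheta)\to1$ at infinity. By the characterization in [5, Section 3], this function is $\mathbb P_x[T=\infty]$. The escape probability of [5] is therefore one member of the family $U(\cdot;w)$ from which (21) assembles the whole law of the process.

## References

[1] V. M. Babich, M. A. Lyalinov, V. E. Grikurov. *Diffraction Theory: The Sommerfeld–Malyuzhinets Technique*. Alpha Science, 2008.

[2] M. Bousquet-Mélou, A. Elvey Price, S. Franceschi, C. Hardouin, K. Raschel. On the stationary distribution of reflected Brownian motion in a wedge: differential properties. arXiv:2101.01562.

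[3] P. Bras, A. Kohatsu-Higa. Simulation of reflected Brownian motion on two dimensional wedges. arXiv:2107.02171.

[4] A. B. Dieker, J. Moriarty. Reflected Brownian motion in a wedge: sum-of-exponential stationary densities. *Electron. Commun. Probab.* 14 (2009).

[5] P. A. Ernst, S. Franceschi, D. Huang. Escape and absorption probabilities for obliquely reflected Brownian motion in a quadrant. arXiv:2101.01246.

[6] G. Fayolle, R. Iasnogorodski, V. Malyshev. *Random Walks in the Quarter Plane*, 2nd ed. Springer, 2017.

[7] J. Flin, S. Franceschi. Reflected Brownian motion in a wedge: sum-of-exponential absorption probability at the vertex and differential properties. arXiv:2403.12661.

[8] S. Franceschi. Green's functions with oblique Neumann boundary conditions in the quadrant. *J. Theoret. Probab.* 34 (2021).

[9] S. Franceschi. How to study reflected Brownian motion in a quadrant via kernel functional equations? A short survey. arXiv:2606.06187.

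[10] S. Franceschi, I. Kourkova, M. Petit. Asymptotics for the Green's functions of a transient reflected Brownian motion in a wedge. *Queueing Syst.* 108 (2024).

[11] S. Franceschi, K. Raschel. Integral expression for the stationary distribution of reflected Brownian motion in a wedge. *Bernoulli* 25 (2019).

[12] M. G. Garroni, V. A. Solonnikov, M. A. Vivaldi. Green function for the heat equation with oblique boundary conditions in an angle. *Ann. Scuola Norm. Sup. Pisa Cl. Sci.* 25 (1997). (Related work: existence and estimates for the heat kernel.)

[13] J. M. Harrison, M. I. Reiman. On the distribution of multidimensional reflected Brownian motion. *SIAM J. Appl. Math.* 41 (1981).

[14] A. Komech, A. Merzon. *Stationary Diffraction by Wedges*. Lecture Notes in Math. 2249, Springer, 2019.

[15] P. Lakner, Z. Liu, J. Reed. Reflected Brownian motion with drift in a wedge. *Queueing Syst.* 105 (2023).

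[16] G. D. Malyuzhinets. Excitation, reflection and emission of surface waves from a wedge with given face impedances. *Sov. Phys. Dokl.* 3 (1958).

[17] S. N. M. Ruijsenaars. First order analytic difference equations and integrable quantum systems. *J. Math. Phys.* 38 (1997).

[18] J. V. Stokman. Hyperbolic beta integrals. *Adv. Math.* 190 (2005).

[19] L. M. Taylor, R. J. Williams. Existence and uniqueness of semimartingale reflecting Brownian motions in an orthant. *Probab. Theory Related Fields* 96 (1993).

[20] S. R. S. Varadhan, R. J. Williams. Brownian motion in a wedge with oblique reflection. *Comm. Pure Appl. Math.* 38 (1985).

[21] J. Warren. Dyson's Brownian motions, intertwining and interlacing. *Electron. J. Probab.* 12 (2007).
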